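\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\al}{\alpha}
\newcommand{\F}{\mathbb{F}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Diversity Embedded Streaming Erasure Codes:\\ A Short Proof by Cascading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A streaming erasure code of rate $T/(T+B)$ can correct a burst of $B$ erasures with delay $T$. Badr, Khisti and Martinian showed that such a code can be designed to also correct a burst of $\al B$ erasures with delay $\al T+B$, and with no smaller delay. This paper gives a short, self-contained proof of their theorem. The encoder is a cascade of two linear filters, and the decoders are explicit formulas that invert them. Undoing one filter shortens the burst by $B$ packets, and undoing the other removes the rest. A longer cascade gives successively optimal delays for any number of receivers with arbitrary burst lengths.
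\end{abstract}

\section{Introduction}
A code for a live stream must form each channel packet from the source packets seen so far, and its decoder must deliver each source packet by a deadline. Over a channel with bursts of erasures, these requirements tie together the rate, the burst length and the delay.

For one receiver, the tradeoff is attained by the \emph{streaming erasure codes} (SCo) of~\cite{MS,Thesis,MT}: a burst of length $B$ can be corrected with delay $T\ge B$ at rate $T/(T+B)$, and at no higher rate. Khisti and Singh~\cite{KS} studied two receivers with different bursts and deadlines. Badr, Khisti and Martinian~\cite{BKM,Full} then introduced \emph{diversity embedded streaming erasure codes} (DE-SCo), which keep the rate and delay of the first receiver and also serve a second receiver with burst length $\al B$. Their main theorem states that the best delay for the second receiver is $\al T+B$.

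The hard part of that theorem is achievability. The code of~\cite{BKM,Full} adds the parity checks of two SCo that run along opposite diagonals of the source stream. These checks interfere at the second receiver. Its decoder separates urgent from non-urgent sub-symbols, cancels the interference in stages, and runs an induction that alternates between the two families of diagonals. The later work~\cite{BLK} relies on the same code. It also gives a simpler interference-avoiding code, which needs delay $\al T+T$. We know of no other proof that attains $\al T+B$.

The present paper composes two encoders instead of adding their parity checks. We define a causal rate-one filter whose input at time $t$ can be computed from its outputs at times $t+B,\ldots,t+B+T$. Inverting it shortens a burst by $B$ packets and costs a delay of $T+B$. A slowed copy of the same filter corrects the remaining $(\al-1)B$ erasures with delay $(\al-1)T$. The total delay is
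\[
(T+B)+(\al-1)T=\al T+B .
\]
The proof needs no classification of sub-symbols, no recursion over diagonals and no prior result on SCo. Its only algebraic ingredient is a factorization of $1-X^T$.

Several ideas are borrowed. The constituent parameters $(B,T)$ and $((\al-1)B,(\al-1)T)$, and the interleaving that produces the second pair, come from~\cite{BKM}. Factors of $1-X^T$ define cyclic codes, which are a standard starting point for single-user SCo~\cite{Thesis,Full}. The converse is the periodic erasure argument of~\cite{KS,Full,BLK}, written out here for completeness. What is new is the burst-shortening filter and its use in a cascade.

\section{System Model}
We use the model of~\cite{BKM}. The source packets $s[0],s[1],\ldots$ are i.i.d.\ with entropy $H(s)>0$, and the channel packets are $x[t]=f_t(s[0],\ldots,s[t])$. All alphabets are finite. We write $x[i:j]$ for $(x[i],\ldots,x[j])$, and set every stream to zero at negative times.

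Receiver $k$ sees all channel packets except $B_k$ consecutive ones, which are replaced by an erasure mark. This burst may start at any time $j\ge0$. The code \emph{serves} $(B_k,T_k)$ if, wherever the burst starts, the receiver recovers each $s[t]$ without error from its observations up to time $t+T_k$. The rate is $R=H(s)/H(x)$, where $H(x)=\limsup_t H(x[t])$ is the marginal entropy of a channel packet in steady state.

\begin{definition}[\cite{BKM}]\label{def}
Let $B_1<B_2$. A DE-SCo is a code of rate $T_1/(T_1+B_1)$ that serves both $(B_1,T_1)$ and $(B_2,T_2)$. It is optimal if $T_2$ is as small as possible given $B_1$, $T_1$ and $B_2$.
\end{definition}

Throughout, $T\ge B\ge1$ are integers. (No code serves $(B,T)$ when $T<B$, since one burst can erase all of $x[t:t+T]$.) As in~\cite{BKM,Full}, the constructions split a source packet into sub-symbols over a finite field $\F$, which we take to be independent and uniform. The converse holds for every i.i.d.\ source.

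\section{Example}\label{sec:example}
\begin{table*}[t]
\centering
\caption{A rate $2/3$ code serving $(1,2)$ and $(2,5)$. The boxed entries add up to $s_1[t]$.}
\label{tab}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|c|}
\hline
$x[t+1]$ & $x[t+2]$ & $x[t+3]$ & $x[t+4]$ & $x[t+5]$\\
\hline
$s_1[t+1]+s_2[t-1]$ & $s_1[t+2]+s_2[t]$ & \fbox{$s_1[t+3]+s_2[t+1]$} & $s_1[t+4]+s_2[t+2]$ & $s_1[t+5]+s_2[t+3]$\\
$s_2[t+1]$ & $s_2[t+2]$ & $s_2[t+3]$ & \fbox{$s_2[t+4]$} & $s_2[t+5]$\\
$s_2[t]+s_1[t-1]$ & \fbox{$s_2[t+1]+s_1[t]$} & $s_2[t+2]+s_1[t+1]$ & $s_2[t+3]+s_1[t+2]$ & \fbox{$s_2[t+4]+s_1[t+3]$}\\
\hline
\end{tabular}
\end{table*}

Take $(B_1,T_1)=(1,2)$ and $B_2=2$, as in~\cite{BKM}, and work over $\F_2$. Let $\Phi$ map a stream $c$ of three-bit packets to the stream
\[
x[t]=\bigl(c_1[t]+c_3[t-1],\ c_2[t]+c_1[t-1],\ c_2[t-1]\bigr).
\]
Each input packet can be read from strictly later outputs:
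\begin{equation}\label{eq:exinv}
\begin{aligned}
c_1[t]&=x_2[t+1]+x_3[t+2],\\
c_2[t]&=x_3[t+1],\\
c_3[t]&=x_1[t+1]+x_2[t+2]+x_3[t+3].
\end{aligned}
\end{equation}
To encode, pad the source with a zero and apply $\Phi$ twice. With $c=\Phi(s_1,s_2,0)$ and $x=\Phi c$ we get
\begin{align*}
c[t]&=\bigl(s_1[t],\ s_2[t]+s_1[t-1],\ s_2[t-1]\bigr),\\
x[t]&=\bigl(s_1[t]+s_2[t-2],\ s_2[t],\ s_2[t-1]+s_1[t-2]\bigr).
\end{align*}
Table~\ref{tab} shows the channel stream. If $x[t]$ arrives, it gives $s[t]$ once the earlier source packets are known.

Suppose $x[t]$ is erased. User 1 finds $c_1[t]$ and $c_2[t]$ from~\eqref{eq:exinv}, and hence $s[t]$, at time $t+2$. User 2 applies~\eqref{eq:exinv} to both filters, which gives
\begin{align*}
s_1[t]&=x_3[t+2]+x_1[t+3]+x_2[t+4]+x_3[t+5],\\
s_2[t]&=x_1[t+2]+x_2[t+3]+x_3[t+4].
\end{align*}
Neither $x[t]$ nor $x[t+1]$ is used, so user 2 has delay $5$.

\section{Construction of DE-SCo}\label{sec:main}
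\begin{thm}[Badr, Khisti and Martinian~\cite{BKM}]\label{thm:main}
Let $\al\ge2$ be an integer. A code of rate $T/(T+B)$ serving both $(B,T)$ and $(\al B,T_2)$ exists if and only if
\[
T_2\ge \al T+B .
\]
Thus an optimal DE-SCo has $T_2=\al T+B$.
\end{thm}

\subsection{Converse}
We state the periodic erasure bound for $K$ receivers, since the proof is no longer. The case $K=2$ is Theorem~4 in the arXiv version of~\cite{BLK}.

\begin{lem}\label{lem:converse}
Let $0=B_0<B_1<\dots<B_K$, and suppose a code serves $(B_k,T_k)$ for $1\le k\le K$. If $G$ is an integer with $T_k\le B_{k-1}+G$ for all these $k$, then $R\le G/(G+B_K)$.
\end{lem}
\begin{proof}
Put $P=B_K+G$ and erase the first $B_K$ packets of every period of length $P$. We claim that $s[t]$ is determined by $s[0:t-1]$ and the surviving packets up to time $t+P$. Re-encoding $s[0:t-1]$ gives $x[0:t-1]$, so only erasures at times $t$ and later matter.

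If $x[t]$ survives, then $[t,t+T_K]$ meets no burst other than the next one, because $T_K<P$. So the decoder of receiver $K$ gives $s[t]$.

If $x[t]$ lies in a burst ending at time $e$, choose $k$ with $B_{k-1}\le e-t<B_k$. Then $t+T_k\le e+G$, so all packets up to time $t+T_k$ are known outside $[e-B_k+1,e]$. The decoder of receiver $k$, run with this interval as its burst, gives $s[t]$.

By induction on $t$, the $(n+1)G$ survivors in the first $n+1$ periods determine $s[0:nP-1]$. Hence
\[
nP\,H(s)\le (n+1)G\,H(x)+o(n),
\]
and the lemma follows as $n\to\infty$.
\end{proof}

Suppose $T_2<\al T+B$. Since $T\le\al T-1$, Lemma~\ref{lem:converse} applies with $K=2$ and $G=\al T-1$. It gives
\[
R\le\frac{\al T-1}{\al T-1+\al B}<\frac{T}{T+B},
\]
which proves the converse.

\subsection{The Filter}
Choose a finite field $\F$ over which $1-X^T$ splits into linear factors. (Section~\ref{sec:field} removes this restriction.) Group the factors as
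\[
1-X^T=\Bigl(\sum_{j=0}^{T-B}h_jX^j\Bigr)\Bigl(\sum_{i=0}^{B}g_iX^i\Bigr),\qquad g_B=1 .
\]
Let $N$ be the shift $(a_1,\ldots,a_T)\mapsto(a_2,\ldots,a_T,0)$ on $\F^T$, and put $U_i=g_iN^i$ and $V_j=h_jN^j$. Substitute $X=zN$, where $z$ is an indeterminate. Since $N^T=0$,
\begin{equation}\label{eq:key}
\Bigl(\sum_{j=0}^{T-B}V_jz^j\Bigr)\Bigl(\sum_{i=0}^{B}U_iz^i\Bigr)=I,
\qquad U_B=N^B .
\end{equation}
The proof uses nothing else about these matrices.

Call the first $T$ coordinates of a packet in $\F^{T+B}$ its \emph{head}, and let $\pi:\F^T\to\F^B$ keep the first $B$ coordinates. For an integer $m\ge1$, the filter $\Phi_m$ takes a stream $c[t]=(a[t],b[t])$, with head $a[t]\in\F^T$ and $b[t]\in\F^B$. It outputs the stream $c'[t]=(v[t],w[t])\in\F^{T+B}$, where
\begin{align}
v[t]&=\pi a[t]+b[t-mB]&&\in\F^B,\label{eq:v}\\
w[t]&=\sum_{i=0}^{B}U_i\,a[t-m(B-i)]&&\in\F^T.\label{eq:w}
\end{align}

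\begin{lem}\label{lem:filter}
Let $c'=\Phi_m c$. For every $t\ge0$:
\begin{enumerate}
\item[(i)] the head of $c'[t]$ is $a[t]$ plus a function of $c[0:t-1]$;
\item[(ii)] $a[t]$ is a function of $c'[t+mB:t+mT]$;
\item[(iii)] $c[t]$ is a function of $c'[t+mB:t+m(T+B)]$.
\end{enumerate}
\end{lem}
\begin{proof}
The terms of~\eqref{eq:v} and~\eqref{eq:w} with time index $t$ are $(\pi a[t],N^Ba[t])=(a[t],0)$. This gives (i). By~\eqref{eq:w} and~\eqref{eq:key},
\[
\sum_{j=0}^{T-B}V_j\,w[t+m(B+j)]=\sum_{i,j}V_jU_i\,a[t+m(i+j)]=a[t],
\]
which gives (ii). Finally, \eqref{eq:v} shows that
\[
b[t]=v[t+mB]-\pi a[t+mB],
\]
so (iii) follows from (ii) at times $t$ and $t+mB$.
\end{proof}

\subsection{The Code}
Let $s[t]\in\F^T$ and $\ell=\al-1$. The encoder has two steps.
\begin{itemize}
\item Pad each source packet with $B$ zeros and compute $c=\Phi_\ell(s,0)$.
\item Transmit $x=\Phi_1c$.
\end{itemize}
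Both users decode in order, so when decoding $s[t]$ they already know $s[0:t-1]$. By Lemma~\ref{lem:filter}(i), the heads of $c[t]$ and $x[t]$ each equal $s[t]$ plus a function of $s[0:t-1]$. Either head therefore reveals $s[t]$. This settles the case in which $x[t]$ is received.

Suppose now that $x[t]$ is erased. The burst at user $k$ contains time $t$, so that user receives every packet from time $t+B_k$ on.

\subsubsection*{Decoding at User 1}
By Lemma~\ref{lem:filter}(ii) for $\Phi_1$, the received packets $x[t+B:t+T]$ give the head of $c[t]$. Hence $s[t]$ is recovered with delay $T$.

\subsubsection*{Decoding at User 2}
By Lemma~\ref{lem:filter}(ii) for $\Phi_\ell$, the packet $s[t]$ is a function of $c[t+\ell B:t+\ell T]$. By Lemma~\ref{lem:filter}(iii) for $\Phi_1$, these packets are functions of
\[
x[t+\ell B+B:t+\ell T+T+B]=x[t+\al B:t+\al T+B],
\]
all of which are received. Hence $s[t]$ is recovered with delay $\al T+B$.

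Since $x[t]\in\F^{T+B}$, the rate is at least $T/(T+B)$. Lemma~\ref{lem:converse} with $K=1$ and $G=T$ shows that equality holds. This completes the proof of Theorem~\ref{thm:main}.\hfill$\square$

\medskip
The code is an optimal DE-SCo in the sense of Definition~\ref{def}, though not the one constructed in~\cite{BKM}. It is time-invariant, and its cost per packet is polynomial in $T$. The argument above also lets user $k$ correct repeated bursts separated by at least $T_k$ received packets.

The code can be made systematic. To send a stream $s'$, choose $s[0],s[1],\ldots$ in turn so that the head of $x[t]$ equals $s'[t]$. A user who knows $s[0:t]$ then knows $s'[t]$, so the delays do not change.

\section{Further Optimal Constructions}
The proof of Theorem~\ref{thm:main} does not depend on this section.

\subsection{More Receivers and Arbitrary Bursts}
Optimality for more than two users was raised as a question in~\cite[Sec.~IX]{Full}. Using one filter per receiver determines the best delay for each receiver in turn.

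\begin{thm}\label{thm:many}
Let $0=B_0<B_1<\dots<B_K$ be integers, and put
\[
T_k=\lceil B_kT/B\rceil+B_{k-1},\qquad 1\le k\le K .
\]
Some code of rate $T/(T+B)$ serves all the pairs $(B_k,T_k)$. For each $k$, no code of this rate serves $(B_k,T_k-1)$ together with $(B_1,T_1),\ldots,(B_{k-1},T_{k-1})$.
\end{thm}
\begin{proof}
We use source expansion, as in~\cite{BKM}. Divide each time slot into $B$ sub-slots, and let sub-slot $\tau$ carry a source vector $s[\tau]\in\F^T$. On this finer time axis define
\[
c^{(K)}=(s,0),\qquad c^{(k-1)}=\Phi_{B_k-B_{k-1}}\,c^{(k)} .
\]
Each channel packet carries the $B$ vectors of $c^{(0)}$ in its slot.

By Lemma~\ref{lem:filter}(i), the head of any $c^{(k)}[\tau]$ reveals $s[\tau]$ once $s[0:\tau-1]$ is known. Apply part (ii) to the filter with input $c^{(k)}$, and part (iii) to the $k-1$ filters after it. The windows add, so the head of $c^{(k)}[\tau]$ is a function of
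\[
c^{(0)}[\tau+B_kB:\tau+B_kT+B_{k-1}B].
\]
Receiver $k$ loses $B_kB$ consecutive sub-slots, so it receives either $c^{(0)}[\tau]$ or this whole window. Its delay is at most $B_kT+B_{k-1}B$ sub-slots, hence at most $T_k$ slots.

For the converse, let $G=\lceil B_kT/B\rceil-1$. Since $T\ge B$, we have $\lceil B_jT/B\rceil\le G$ for $j<k$. Lemma~\ref{lem:converse}, applied to the first $k$ receivers, gives $R\le G/(G+B_k)<T/(T+B)$.

It remains to check that the constructed code has rate exactly $T/(T+B)$ when rate is measured by marginal entropy. It sends $B(T+B)$ field symbols for every $BT$ source symbols, so it suffices to make each late channel packet uniform. Add to the packet in slot $t$ the first $B(T+B)$ of the $2BT$ source symbols in slots $t-L$ and $t-L-1$. Take $L$ larger than $T_K$ and than the encoder's memory in slots. For $t>L$ the added vector is uniform and independent of the original packet. It is also decoded before time $t$ by every receiver, which simply subtracts it.
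\end{proof}

\subsection{Arbitrary Fields}\label{sec:field}
Identity~\eqref{eq:key} has a solution in integer matrices, so both theorems hold over every finite field, including $\F_2$. We find one by a Euclidean recursion, in the spirit of the burst-correcting block codes of Hollmann and Tolhuizen~\cite{HT}.

The $d$th diagonal of a matrix consists of its entries $(p,p+d)$. An upper unitriangular integer matrix has \emph{width} $d$ if it vanishes above its $d$th diagonal and all entries of that diagonal, if there are any, are $\pm1$. Such a matrix $M$ has \emph{type} $(d,r)$ if it has order $d+r$ and width $d$, and $M^{-1}$ has width $r$.

The identity $I_d$ has type $(d,0)$, and inversion turns type $(d,r)$ into type $(r,d)$. Given $M$ of type $(d,r)$, let $E$ consist of the last $d$ columns of $I_{d+r}$, and form
\[
\widetilde M=\begin{pmatrix}M&E\\0&I_d\end{pmatrix},\qquad
\widetilde M^{-1}=\begin{pmatrix}M^{-1}&-M^{-1}E\\0&I_d\end{pmatrix}.
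\]
The ones in $E$ continue the $d$th diagonal of $M$, so $\widetilde M$ has width $d$. The block $M^{-1}E$ repeats the last $d$ columns of $M^{-1}$, moved $d$ places to the right. These columns contain the whole $r$th diagonal of $M^{-1}$, so $\widetilde M^{-1}$ has width $r+d$. Thus $\widetilde M$ has type $(d,r+d)$. By the subtractive Euclidean algorithm, every type occurs.

Take a matrix of type $(B,T-B)$ and change the signs of its columns so that its $B$th diagonal consists of ones. Call the result $U$. Let $U_i$ keep only the $i$th diagonal of $U$, and let $V_j$ keep only the $j$th diagonal of $U^{-1}$. Then $U_B=N^B$, and $V_jU_i$ is supported on diagonal $i+j$. Reading $U^{-1}U=I$ one diagonal at a time gives~\eqref{eq:key}.

\section{Conclusion}
The optimal DE-SCo delay $\al T+B$ is the sum of two costs: $T+B$ to shorten the burst by $B$ packets, and $(\al-1)T$ to correct the rest. One filter with an explicit inverse performs both steps, and repeating it serves further receivers with successively optimal delays. It would be interesting to know whether cascades also help in the low-delay regime of~\cite{BLK}, where that work determines the multicast capacity only in part.

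\end{document}
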